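\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Kinetic hierarchies and loss of chaos\\
in two swarm models: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the BDG and CL models, in which agents align their directions of
motion through noisy binary interactions. Carlen, Chatelin, Degond and Wennberg
found the kinetic hierarchies of both models on a long time scale and showed
that the CL hierarchy does not propagate chaos. We give a short proof of these
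three statements, starting from the collision rules. For the BDG model, a parity
argument reduces the limit to dominated convergence. For the CL model, each
marginal is governed by closed finite-dimensional linear systems, and the limit
reduces to the continuity of the matrix exponential. Only second moments are
assumed.
\end{abstract}

\section{Introduction}

A kinetic equation describes a large swarm through the law of one of its
members. Since the work of Kac \cite{Kac}, the usual way to justify such a
description has been to prove propagation of chaos: if any fixed number of
agents are asymptotically independent at the start, they remain so. Alignment
rules of Vicsek type \cite{Vicsek} work against independence, and so one expects
the kinetic description to have a limited lifetime.

Two binary models allow this question to be studied closely. In the BDG model,
due to Bertin, Droz and Gr\'egoire \cite{BDG}, both agents of a pair turn
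towards their mean direction. In the `Choose the Leader' (CL) model of Carlen,
Degond and Wennberg \cite{CDW}, one agent imitates the other. It is proved in
\cite{CDW} that both models propagate chaos on the kinetic time scale, and that
the CL equilibrium is not chaotic when the noise is suitably small.

Carlen, Chatelin, Degond and Wennberg \cite{CCDW} then treated long times and
small noise. Their main result has three parts, Theorems 4.1--4.3 of the arXiv
version. The first identifies the limiting BDG hierarchy, assuming that the
marginals converge and are bounded in $C^3$. The second identifies the limiting
CL hierarchy, assuming that the marginals converge. The third says that the CL
hierarchy does not propagate chaos. Nearly all the work lies in the first two
parts. There, the equations for the marginals are written out, the kernels are
expanded in derivatives of the Dirac mass, and the resulting distributions are
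recombined by integration by parts.

Our purpose is to prove all three parts by a shorter route, under the same or
weaker hypotheses. We compute the effect of one collision on an exponential
$e^{\mathrm i n\cdot\theta}$, and use one observation for each model.

In a CL collision, the frequency of the follower is added to that of the leader.
This cannot increase $|n_1|+\dots+|n_k|$. The Fourier coefficients of the $k$-th
marginal with $|n_1|+\dots+|n_k|\le R$ therefore solve a closed linear system
whose size does not depend on the number of agents. Its matrix converges, hence
so does its solution. Existence of the limit, its equation and uniqueness all
come from this one step.

In a BDG collision, the density of the pair is even in their relative angle,
because the agents are indistinguishable. The phase factor of the relative angle
may thus be replaced by a cosine. The collision term is then visibly of second
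order, and we can pass to the limit without differentiating the density.

The closest later works are those of Einav \cite{E} and of Einav and Jiang
\cite{EJ}, who study the CL hierarchy in Fourier variables when the noise has a
third moment. The absence of chaos at each positive time is proved in \cite{E}.
Convergence of all marginals, given only that of the initial data, and their
relaxation to equilibrium are proved in \cite{EJ}. These strengthenings of
\cite{CCDW} are thus theirs. Their approach uses a Duhamel recursion from level
$k-1$ to level $k$, together with remainder estimates for the Fourier
coefficients of the noise. The proof below needs neither, and so it needs no
third moment.

Several of our ingredients have a history. Fourier series were applied to the CL
equilibrium in \cite{CDW,CCDW}, including the coefficients which we use to
detect correlations, and to alignment equations in \cite{BK,BDG}. The CL process
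is a version of Moran's model in population genetics \cite{Moran}, a subject in
which characteristic functions were used by Kingman \cite{Kingman}. The limiting
hierarchy is the moment system of a Fleming--Viot process. The merging of
frequencies is the Fourier form of the Dawson--Hochberg duality \cite{DH}, and
the fact that each marginal evolves autonomously is familiar in that theory
\cite{DH,DK}. By working in finite dimension we avoid its martingale problems
and particle constructions, as well as any semigroup approximation theorem.
Finally, symmetrizing a weak formulation before taking a grazing limit is a
known device for the Boltzmann equation \cite{Villani}. What we offer is the
resulting proof, which uses no theorem from any of these papers.

Section \ref{sec_models} describes the models, and Section \ref{sec_master} gives
their hierarchies in Fourier variables. Section \ref{sec_limit} states the two
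limit theorems and deduces the loss of chaos and the form of the equilibrium.
Section \ref{sec_conclusion} concludes. The Fourier identities are proved in
Appendix \ref{app_A}, and the limit theorems in Appendix \ref{app_B}.

\section{The particle models}
\label{sec_models}

Each of the $N$ agents has a phase $\theta_i\in\T=\mathbb R/2\pi\Z$, which gives
its direction of motion. Densities and integrals on $\T^k$ refer to the uniform
probability measure. The noise $\xi$ is a random angle with an even density $g$,
and we write
\[
\hat g(m)=\E\,e^{\mathrm i m\xi}=\E\cos(m\xi),\qquad m\in\Z .
\]
Each unordered pair of agents meets at rate $2\nu/(N-1)$, where $\nu>0$ is
fixed. Fresh noise is used at each meeting.

\subsection{The BDG dynamics}

We use the biased version of the model, as in \cite{CCDW}. Two phases which are
not antipodal can be written in exactly one way as
\begin{equation}
\theta_i=u+z,\qquad \theta_j=u-z,\qquad u\in\T,\quad |z|<\pi/2 .
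\label{eq_uz}
\end{equation}
Let $H:(-\pi/2,\pi/2)\to[0,1]$ be even, with positive integral. When the pair
meets, it moves to $(u+\xi,u+\xi')$ with probability $H(z)$, where $\xi'$ is an
independent copy of $\xi$. Otherwise nothing happens. For this model we only
consider laws with densities, so antipodal pairs can be ignored. We set
\[
\mathcal H=\int_{-\pi/2}^{\pi/2}H(z)\,\frac{dz}{2\pi},
\]
and we denote by $\zeta$ a random angle with law $H(z)\,dz/(2\pi\mathcal H)$.

\subsection{The CL dynamics}

When a pair meets, a fair coin designates a leader $j$ and a follower $i$. The
phase $\theta_i$ is replaced by $\theta_j+\xi$, and the leader keeps its phase.

\section{Master equation and hierarchies}
\label{sec_master}

\subsection{Master equation}

Let $F_N(t)$ be the law of $\theta=(\theta_1,\dots,\theta_N)$. We write
$\langle F,\Phi\rangle$ for the integral of $\Phi$ against $F$, and
$Q_{ij}\Phi(\theta)$ for the expected value of $\Phi$ after $i$ and $j$ meet in
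the configuration $\theta$. Both processes are defined by
\begin{equation}
\frac{d}{dt}\langle F_N,\Phi\rangle
=\frac{2\nu}{N-1}\sum_{i<j}\langle F_N,(Q_{ij}-I)\Phi\rangle .
\label{eq_master}
\end{equation}
We always take $F_N(0)$ symmetric under permutations of the agents. The rules do
not depend on the labels, so $F_N(t)$ is symmetric too.

\subsection{Marginals and chaos}
\label{subsec_marginals}

Let $F_{N,k}$ be the law of $(\theta_1,\dots,\theta_k)$. The sequence $F_N$ is
\emph{chaotic} if there is a probability measure $f$ such that
$F_{N,k}\to f^{\otimes k}$ weakly for every $k$. We call a family
$(F_{[k]})_{k\ge1}$ \emph{admissible} if each $F_{[k]}$ is a symmetric
probability measure on $\T^k$ and is the marginal of $F_{[k+1]}$. Weak limits of
the $F_{N,k}$ form an admissible family.

For $n\in\Z^k$, let $e_n(\theta)=e^{\mathrm i n\cdot\theta}$ and
$\hat F(n)=\langle F,e_n\rangle$. Trigonometric polynomials are dense in
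$C^0(\T^k)$ and in $C^2(\T^k)$, which has two standard consequences. First,
probability measures whose Fourier coefficients converge have a weak limit,
which is a probability measure. If each coefficient converges uniformly in time,
so does the integral of each continuous function. Second, to check the
hierarchies below in the weak sense, that is, integrated in time and against
smooth functions of $\theta$, it suffices to test them against the $e_n$.

Let $k<N$ and $n\in\Z^k$. We set $n_j=0$ for $j>k$ and take $\Phi=e_n$ in
\eqref{eq_master}. Pairs with $i,j>k$ contribute nothing. For each $i\le k$, the
$N-k$ partners $j>k$ contribute equally, by symmetry. Hence
\begin{equation}
\frac{d}{dt}\hat F_{N,k}(n)
=\frac{2\nu}{N-1}\Big[\sum_{i<j\le k}J_{ij}+(N-k)\sum_{i\le k}J_{i,k+1}\Big],
\label{eq_BBGKY}
\end{equation}
where $J_{ij}=\langle F_{N,k+1},(Q_{ij}-I)e_n\rangle$. This is the BBGKY
hierarchy. It remains to evaluate $J_{ij}$ for each model.

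\subsection{Hierarchy for the BDG dynamics}

For $i<j\le k+1$ and $z\in\mathbb R$, define
\[
T_{ij}(z)=\int_{\T^k}e_n(\dots,u,\dots,u,\dots)\,
F_{N,k+1}(\dots,u+z,\dots,u-z,\dots).
\]
The displayed arguments are in positions $i$ and $j$. The integral is over $u$
and the other $k-1$ phases.

\begin{proposition}
\label{prop_BDG}
For the BDG dynamics,
\begin{equation}
J_{ij}=2\mathcal H\;\E\Big[\Big(\hat g(n_i)\hat g(n_j)
-\cos\big((n_i-n_j)\zeta\big)\Big)\,T_{ij}(\zeta)\Big].
\label{eq_J}
\end{equation}
\end{proposition}

\noindent
The proof is in Section \ref{app_A_BDG}.

\subsection{Hierarchy for the CL dynamics}

For $i\ne j$, let $n^{ij}$ be obtained from $n$ by replacing $n_i$ with $0$ and
$n_j$ with $n_i+n_j$. Sums over $i\ne j$ run over ordered pairs in
$\{1,\dots,k\}$. We also set
\[
\Lambda_R=\{n\in\Z^k:\ |n_1|+\dots+|n_k|\le R\}.
\]

\begin{proposition}
\label{prop_CL}
For the CL dynamics,
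\begin{align}
\frac{d}{dt}\hat F_{N,k}(n)=\frac{\nu}{N-1}\Big[
&\sum_{i\ne j}\big(\hat g(n_i)\hat F_{N,k}(n^{ij})-\hat F_{N,k}(n)\big)
\nonumber\\
&-(N-k)\sum_{i\le k}\big(1-\hat g(n_i)\big)\hat F_{N,k}(n)\Big].
\label{eq_CL_N}
\end{align}
For each $k$ and $R$, the equations with $n\in\Lambda_R$ form a closed finite
system.
\end{proposition}

\noindent
The proof is in Section \ref{app_A_CL}. We keep the zero entry of $n^{ij}$, so
that only one marginal appears in \eqref{eq_CL_N}.

\section{The rescaled hierarchies and their limits}
\label{sec_limit}

\subsection{Scaling of the noise and of the bias}

\begin{hypothesis}
\label{hyp}
Let $X$ and $Y$ be real random variables with even densities $\gamma$ and
$\eta$, such that $\sigma^2=\E X^2$ and $\tau^2=\E Y^2$ are finite. The noise
density $g=g_\varepsilon$ is proportional to $\gamma(\theta/\varepsilon)$ on
$(-\pi,\pi)$. The bias $H=H_\varepsilon$ is proportional to
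$\eta(z/\varepsilon)$ on $(-\pi/2,\pi/2)$.
\end{hypothesis}

\noindent
This is the scaling of \cite{CCDW}, and it is in force from now on. It says that
$\xi$ has the law of $\varepsilon X$ conditioned on $|\varepsilon X|<\pi$, and
$\zeta$ that of $\varepsilon Y$ conditioned on $|\varepsilon Y|<\pi/2$. Note
that $\sigma>0$, since $X$ has a density. The normalization
$\max H_\varepsilon=1$ of \cite{CCDW} will play no role. After each change of
time below, we write $t$ again for the new time $t'$.

\subsection{Limit of the BDG hierarchy}

\begin{theorem}
\label{thm_BDG}
Let $\varepsilon=\varepsilon_N\to0$ and $t'=2\mathcal H\varepsilon^2t$. Suppose
that $F_{N,k}(t)\to F_{[k]}(t)$ weakly for all $k$ and $t$. Suppose also that,
for all $k$ and $T$, the densities $F_{N,k}(t)$ with $N\ge k$ and $t\le T$ are
uniformly bounded and equicontinuous. Then, in the weak sense,
\begin{equation}
\frac{\partial F_{[k]}}{\partial t}
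=\nu(\sigma^2-\tau^2)\sum_{i\le k}\frac{\partial^2}{\partial\theta_i^2}
\Big[F_{[k+1]}(\theta_1,\dots,\theta_k,\theta_i)\Big].
\label{eq_BDG_limit}
\end{equation}
If these densities are bounded in $C^3$ for all $k$ and $T$, then
\eqref{eq_BDG_limit} holds in the classical sense.
\end{theorem}

\noindent
The proof is in Section \ref{app_B_BDG}. The $C^3$ bound is the assumption of
\cite{CCDW}, and it implies equicontinuity. By the chain rule, the $i$-th term
of the sum is $(\partial_i+\partial_{k+1})^2F_{[k+1]}$ evaluated at
$\theta_{k+1}=\theta_i$, which is how it is written there.

\subsection{Limit of the CL hierarchy and loss of chaos}

\begin{theorem}
\label{thm_CL}
Let $\varepsilon=N^{-1/2}$ and $t'=t/N$. Suppose that $F_{N,k}(0)$ converges
weakly for every $k$. Then $F_{N,k}(t)$ converges weakly, uniformly on bounded
time intervals. The limits $F_{[k]}(t)$ form the only admissible weak solution,
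with the limiting initial data, of
\begin{equation}
\frac{\partial F_{[k]}}{\partial t}
=\nu\sum_{i\ne j}\Big[F_{[k-1]}\big((\theta_l)_{l\ne i}\big)\,
\delta(\theta_i-\theta_j)-F_{[k]}\Big]
+\frac{\nu\sigma^2}{2}\sum_{i\le k}
\frac{\partial^2F_{[k]}}{\partial\theta_i^2}.
\label{eq_CL_limit}
\end{equation}
The same statement holds along any subsequence of values of $N$.
\end{theorem}

\noindent
The proof is in Section \ref{app_B_CL}. In \cite{CCDW} the equation is displayed
with $\nu=1$.

The first term in the bracket is the law obtained by drawing
$(\theta_l)_{l\ne i}$ from $F_{[k-1]}$ and setting $\theta_i=\theta_j$. For an
admissible family, its Fourier coefficient at $n$ is $\hat F_{[k]}(n^{ij})$.
Thus \eqref{eq_CL_limit} says exactly that, for all $k$ and $R$, the vector
$U(t)=(\hat F_{[k]}(n,t))_{n\in\Lambda_R}$ solves
\begin{equation}
U'=AU,\qquad
(Aw)_n=\nu\sum_{i\ne j}(w_{n^{ij}}-w_n)-\frac{\nu\sigma^2}{2}|n|^2w_n ,
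\label{eq_A}
\end{equation}
where $|n|^2=n_1^2+\dots+n_k^2$. Two Fourier coefficients now suffice to rule
out chaos.

\begin{theorem}
\label{thm_chaos}
Every weak solution of \eqref{eq_CL_limit} consisting of probability measures
satisfies
\[
F_{[2]}(t)\ne F_{[1]}(t)\otimes F_{[1]}(t)\qquad\text{for every } t>0 .
\]
Consequently, whatever the symmetric initial data, the laws $F_N(t)$ of the
rescaled CL process are not chaotic at any $t>0$.
\end{theorem}

\pf{Proof.}
For $m\in\Z$, put $a(t)=\hat F_{[1]}(m,t)$ and $b(t)=\hat F_{[2]}((m,-m),t)$.
Since $e_{(m,-m)}=1$ on the diagonal, \eqref{eq_CL_limit} gives
\begin{equation}
a'=-\tfrac12\nu\sigma^2m^2a,\qquad b'=2\nu-\nu(2+\sigma^2m^2)\,b .
\label{eq_ab}
\end{equation}
As $|a(0)|\le1$ and $|b(0)|\le1$, we get
\[
|a(t)|^2\le e^{-\nu\sigma^2m^2t},\qquad
|b(t)|\ge\frac{2}{2+\sigma^2m^2}-2e^{-\nu\sigma^2m^2t}.
\]
For fixed $t>0$ and large $m$, it follows that $|b(t)|>|a(t)|^2$. The product
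measure would give $b(t)=|a(t)|^2$. This proves the first claim.

If $F_N(t)$ were chaotic for some $t>0$, we could choose, by compactness, a
subsequence along which all initial marginals converge. Theorem \ref{thm_CL}
would then give a solution which contradicts the first claim.
\done

Theorems \ref{thm_BDG}--\ref{thm_chaos} contain the main result of \cite{CCDW}.
As a complement, the matrix $A$ also yields the structure of the equilibrium
found there and the relaxation found in \cite{EJ}, again without induction
on~$k$.

\begin{proposition}
\label{prop_eq}
(i) The hierarchy \eqref{eq_CL_limit} has exactly one admissible stationary
solution $(F_{[k],\eq})$. For every admissible solution and all $k$ and $n$,
\[
|\hat F_{[k]}(n,t)-\hat F_{[k],\eq}(n)|\le2e^{-\nu\sigma^2t/2}.
\]

\noindent
(ii) Each $F_{[k],\eq}$ is invariant under a common rotation of the phases. In
particular $F_{[1],\eq}=1$, and
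\[
F_{[2],\eq}(\theta_1,\theta_2)
=\sum_{m\in\Z}\frac{2\,e^{\mathrm i m(\theta_1-\theta_2)}}{2+\sigma^2m^2}.
\]
\end{proposition}

\pf{Proof.}
Let $\kappa=\nu\sigma^2/2$. The subspace $\{w:w_0=0\}$ is invariant under $A$.
The matrix $B$ of the restriction has nonnegative off-diagonal entries, and its
row sums are at most $-\kappa$. For large $c$, the matrix $B+cI$ is nonnegative
with row sums at most $c-\kappa$. In the operator norm of $\ell^\infty$, this
gives $\|e^{tB}\|\le e^{-ct}e^{(c-\kappa)t}=e^{-\kappa t}$. Hence the Fourier
coefficients of any two admissible solutions differ by at most $2e^{-\kappa t}$.

Solutions exist by Theorem \ref{thm_CL}. Comparing one with its time translates
shows that its coefficients are Cauchy as $t\to\infty$. The weak limit is
admissible, and it is stationary because its coefficient vectors are fixed by
every $e^{sA}$. The same comparison gives uniqueness and the estimate in (i).

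A common rotation maps stationary solutions to stationary solutions, so it fixes
$F_{[k],\eq}$. Therefore $\hat F_{[k],\eq}(n)=0$ unless $n_1+\dots+n_k=0$. For
$k=2$, the remaining coefficients are found by setting $b'=0$ in \eqref{eq_ab}.
\done

\section{Conclusion}
\label{sec_conclusion}

We have obtained both limiting hierarchies from the action of a single collision
on an exponential. The BDG limit rests on parity in the relative angle, and the
CL limit on a finite invariant set of frequencies. The loss of chaos is then
read from two scalar equations. The CL results require nothing of the solution
at positive times. The BDG result is conditional on convergence and on a priori
bounds, as it is in \cite{CCDW}. We have not addressed when those bounds hold,
nor whether the rescaled BDG process propagates chaos.

\appendix

\section{Derivation of the hierarchies}
\label{app_A}

\subsection{BDG hierarchy}
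\label{app_A_BDG}

\pf{Proof of Proposition \ref{prop_BDG}.}
In the variables \eqref{eq_uz}, the collision rule reads
\[
(Q_{ij}-I)e_n
=H(z)\Big(\hat g(n_i)\hat g(n_j)-e^{\mathrm i(n_i-n_j)z}\Big)\,
e_n(\dots,u,\dots,u,\dots).
\]
The change of variables has Jacobian $2$, so
$\frac{d\theta_i}{2\pi}\frac{d\theta_j}{2\pi}=\frac{du}{2\pi}\frac{dz}{\pi}$.
Integrating against $F_{N,k+1}$, we find
\[
J_{ij}=\int_{-\pi/2}^{\pi/2}
\Big(\hat g(n_i)\hat g(n_j)-e^{\mathrm i(n_i-n_j)z}\Big)\,
T_{ij}(z)\,H(z)\,\frac{dz}{\pi}.
\]
Changing $z$ to $-z$ exchanges two arguments of the symmetric function
$F_{N,k+1}$, so $T_{ij}$ is even. As $H$ is also even, the sine part of the
exponential integrates to zero. Finally, $H(z)\,dz/\pi$ is $2\mathcal H$ times
the law of $\zeta$.
\done

\subsection{CL hierarchy}
\label{app_A_CL}

\pf{Proof of Proposition \ref{prop_CL}.}
Replacing $\theta_i$ by $\theta_j+\xi$ and averaging over $\xi$ turns $e_n$ into
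$\hat g(n_i)e_{n^{ij}}$. Hence
\[
2(Q_{ij}-I)e_n=\hat g(n_i)\,e_{n^{ij}}+\hat g(n_j)\,e_{n^{ji}}-2e_n .
\]
In \eqref{eq_BBGKY}, the pairs $i<j\le k$ therefore give the first sum of
\eqref{eq_CL_N}. If $j=k+1$, then $n_j=0$, so $n^{ji}=n$, while $n^{ij}$ is a
permutation of $(n_1,\dots,n_k,0)$. By symmetry of $F_{N,k+1}$, we get
$2J_{i,k+1}=(\hat g(n_i)-1)\hat F_{N,k}(n)$, which gives the second sum. The
system closes on $\Lambda_R$ because $|n_i+n_j|\le|n_i|+|n_j|$.
\done

\section{Passage to the limit $N\to\infty$}
\label{app_B}

\subsection{Preliminaries}

\begin{lemma}
\label{lem}
Let $\varepsilon=\varepsilon_N\to0$ and $m\in\Z$. Let $\psi_N$ be uniformly
bounded continuous functions on $\mathbb R$ which converge uniformly to $\psi$.
Then $\E\,\psi_N(\zeta)\to\psi(0)$, and
\[
\frac{2}{\varepsilon^2}\,\E\big[(1-\cos m\zeta)\,\psi_N(\zeta)\big]
\to\tau^2m^2\psi(0),
\qquad
\frac{2}{\varepsilon^2}\big(1-\hat g(m)\big)\to\sigma^2m^2 .
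\]
\end{lemma}

\pf{Proof.}
The left expression in the display equals
\[
\frac{1}{\mathbb P(|\varepsilon Y|<\pi/2)}\;
\E\Big[\mathbf 1_{\{|\varepsilon Y|<\pi/2\}}\,
\frac{2(1-\cos m\varepsilon Y)}{\varepsilon^2}\,\psi_N(\varepsilon Y)\Big].
\]
The probability tends to $1$. The integrand tends to $m^2Y^2\psi(0)$ and is
bounded by a constant times $Y^2$, so dominated convergence applies. Omitting
the fraction inside the expectation gives $\E\,\psi_N(\zeta)\to\psi(0)$. The
last limit is the same computation with $X$, $\pi$ and $1$ in place of $Y$,
$\pi/2$ and $\psi_N$.
\done

\subsection{The BDG limit}
\label{app_B_BDG}

\pf{Proof of Theorem \ref{thm_BDG}.}
Fix $k$, $n$ and $T$. In the new time, \eqref{eq_BBGKY} and \eqref{eq_J} become
\begin{equation}
\frac{d}{dt}\hat F_{N,k}(n)
=\frac{\nu}{N-1}\sum_{i<j\le k}K_{ij}
+\nu\,\frac{N-k}{N-1}\sum_{i\le k}K_{i,k+1},
\label{eq_K}
\end{equation}
where
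\[
K_{ij}=\frac{2}{\varepsilon^2}\,
\E\Big[\big(1-\cos((n_i-n_j)\zeta)\big)T_{ij}(\zeta)\Big]
-\frac{2}{\varepsilon^2}\big(1-\hat g(n_i)\hat g(n_j)\big)\,\E\,T_{ij}(\zeta).
\]
We have $|T_{ij}|\le\|F_{N,k+1}(t)\|_\infty$. Lemma \ref{lem} with $\psi_N=1$
then shows that the $K_{ij}$ are bounded uniformly in $N$ and $t\le T$. In
particular, the first term on the right of \eqref{eq_K} is $O(1/N)$.

Fix $t$. By the Arzel\`a--Ascoli theorem, the weak convergence of $F_{N,k+1}(t)$
is in fact uniform convergence of continuous densities. So $T_{i,k+1}$ converges
uniformly in $z$. The value of its limit at $z=0$ is $\hat G_i(n,t)$, where
\[
G_i(\theta_1,\dots,\theta_k)=F_{[k+1]}(\theta_1,\dots,\theta_k,\theta_i).
\]
Since $n_{k+1}=0$, Lemma \ref{lem} gives
$K_{i,k+1}\to(\tau^2-\sigma^2)\,n_i^2\,\hat G_i(n,t)$. We integrate
\eqref{eq_K} in time and use dominated convergence:
\begin{equation}
\hat F_{[k]}(n,t)-\hat F_{[k]}(n,0)
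=-\nu(\sigma^2-\tau^2)\sum_{i\le k}\int_0^t n_i^2\,\hat G_i(n,s)\,ds .
\label{eq_BDG_weak}
\end{equation}
This is \eqref{eq_BDG_limit} tested against $e_n$.

Under the $C^3$ bound, the functions $F_{[k]}(t)$, $t\le T$, lie in a compact
subset of $C^2$. They are weakly continuous in $t$ by \eqref{eq_BDG_weak}, hence
continuous in $C^2$. This holds for every $k$, so the right side of
\eqref{eq_BDG_limit} is continuous in $(\theta,t)$. By \eqref{eq_BDG_weak}, its
time integral has the same Fourier coefficients as $F_{[k]}(t)-F_{[k]}(0)$. The
two functions are therefore equal, and \eqref{eq_BDG_limit} holds pointwise.
\done

\subsection{The CL limit}
\label{app_B_CL}

\pf{Proof of Theorem \ref{thm_CL}.}
Fix $k$ and $R$, and let $U_N(t)=(\hat F_{N,k}(n,t))_{n\in\Lambda_R}$. In the
new time we have $U_N'=A_NU_N$, where $A_N$ is $N$ times the matrix of the
finite system \eqref{eq_CL_N}. Since $\varepsilon^2=1/N$, Lemma \ref{lem} gives
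$N(1-\hat g(m))\to\sigma^2m^2/2$, and in particular $\hat g(m)\to1$. So $A_N$
converges to the matrix $A$ of \eqref{eq_A}, and
\[
U_N(t)=e^{tA_N}U_N(0)\longrightarrow e^{tA}\lim_{N\to\infty}U_N(0),
\]
uniformly on bounded time intervals. As $k$ and $R$ are arbitrary, all Fourier
coefficients converge. By Section \ref{subsec_marginals}, the marginals converge
weakly, with the same uniformity, to an admissible family. This family satisfies
\eqref{eq_A}, which is \eqref{eq_CL_limit}. Any admissible solution with the
same initial data solves the same finite linear systems, so it has the same
Fourier coefficients. Nothing changes if $N$ runs through a subsequence.
\done

\end{document}
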